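\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{xspace}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\comp}{\mathrm{cc}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\MPC}{$\mathsf{MPC}$\xspace}
\newcommand{\cclique}{Congested Clique\xspace}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Exact Minimum Cut, Deterministically,\\ in Constant Rounds of Congested Clique}
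\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an exact minimum cut of a weighted graph can be found \emph{deterministically} in $\bigO(1)$ rounds of the \cclique model.

This model has one player per vertex, and in a round every two players may exchange $\bigO(\log n)$ bits. Connectivity and minimum spanning trees admit deterministic $\bigO(1)$ round algorithms [Nowicki, STOC'21]. For the Minimum Cut problem the known constant round algorithms are randomized, and each has a further restriction. They give an approximation or need the cut to be small [Ghaffari and Nowicki, PODC'18], or need a simple unweighted graph [Ghaffari, Nowicki and Thorup, SODA'20], or need more bandwidth than the model offers [Ghaffari and Nowicki, PODC'20].

Our algorithm removes these restrictions together with the randomness. Its main tool is a deterministic substitute for Karger's random contraction, which reduces the number of vertices of a sparse graph by a polynomial factor using only $n^{1/20}$ alternative contractions. The algorithm also runs in the \MPC model with linear memory per machine.
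\end{abstract}

\section{Introduction and related work}

This paper settles the round complexity of the Minimum Cut problem in the \cclique model: a constant number of rounds suffices, and no randomness is needed.

The input of \emph{the Minimum Cut problem} is an undirected graph $G=(V,E)$ with $n$ vertices, $m$ edges and positive integer weights. As usual in this model, the weights are at most $n^{\bigO(1)}$, so that a weight fits in a message. A \emph{cut} is a set $\emptyset\ne S\subsetneq V$, identified with its complement. Its weight $w_G(S)$ is the total weight of the edges with exactly one endpoint in $S$. The task is to find a cut of the smallest weight $\lambda(G)$. Connectivity asks whether $\lambda(G)>0$, and for unit weights $\lambda(G)$ is the edge connectivity.

\subsection{\cclique model}

The model is due to Lotker et al.~\cite{LPPP05}. Each vertex of $V=[n]$ is a player that initially knows its incident edges. In a round, the players compute locally and then each of them sends one \emph{word} of $\bigO(\log n)$ bits to each other player. Different recipients may get different words. Only rounds are counted.

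By the deterministic protocols of Lenzen~\cite{Len13}, any set of messages with $\bigO(n)$ words per sender and per recipient can be delivered in $\bigO(1)$ rounds, and $\bigO(n)$ keys per player can be sorted in $\bigO(1)$ rounds. We use these protocols in the following form. A \emph{table} is a collection of records of $\bigO(1)$ words each, stored $\bigO(n)$ per player.

\begin{fact}\label{fact:prim}
The following operations take $\bigO(1)$ rounds, deterministically:
\begin{itemize}
\item sorting a table and spreading it evenly over the players;
\item computing sums and prefix sums within each group of records that share a key;
\item \emph{lookups}, in which every player names $\bigO(n)$ keys and receives the record stored under each.
\end{itemize}
\end{fact}

The last two operations reduce to the first. Sort the records, together with the lookup requests, by key. A player then shares at most two groups with other players, and it announces to everybody an $\bigO(1)$ word summary of these two groups. The answers to the requests are routed back.

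\paragraph{Parallel computing}
In the Massively Parallel Computation (\MPC) model, a machine may store, send and receive a bounded number of words per round. The sum of these bounds over the machines is the global memory. Up to constant factors, the \cclique behaves like \MPC with $n$ machines of memory $\bigO(n)$. An \MPC algorithm with $n\log^{\bigO(1)}n$ memory per machine does not in general keep its round complexity in the \cclique.

\subsection{Minimum Cut problem in \cclique}

The best studied problem in the model is the Minimum Spanning Tree problem. Lotker et al.~\cite{LPPP05} solved it in $\bigO(\log\log n)$ rounds, randomized algorithms brought this down to $\bigO(1)$~\cite{HPPSS15,GP16,JN18}, and Nowicki~\cite{Now21} obtained $\bigO(1)$ rounds deterministically. We rely on the parallel form of his Spanning Forest algorithm.

\begin{fact}[{\cite[Section 5.1]{Now21}}]\label{fact:sf}
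Given at most $\sqrt n$ graphs on $n$ vertices, with $\bigO(n^2)$ edges in total, one can compute spanning forests of all of them deterministically in $\bigO(1)$ rounds. Each forest is delivered to its own player.
\end{fact}

For minimum cuts, Ghaffari and Nowicki~\cite{GN18} gave an $\bigO(1)$ round $(1+o(1))$-approximation, which is exact when the cut has $\bigO(n^{1/3})$ edges, and an exact $\bigO(\log^2 n)$ round algorithm. Ghaffari, Nowicki and Thorup~\cite{GNT20} solved the problem exactly in $\bigO(1)$ rounds on simple unweighted graphs. For weighted graphs, Ghaffari and Nowicki~\cite{GN20} gave an exact $\bigO(1)$ round \MPC algorithm with $n\log^{\bigO(1)}n$ memory per machine.

All these algorithms are randomized. To our knowledge, no deterministic constant round algorithm was known even for the edge connectivity of simple graphs. For weighted graphs we know of no exact constant round algorithm in the \cclique, even a randomized one.

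\section{Our results}

Our main result answers both questions.

\begin{theorem}\label{thm:main}
There is a deterministic $\bigO(1)$ round \cclique algorithm after which every player knows an exact minimum cut of the weighted input graph.
\end{theorem}

The plan of the algorithm comes from~\cite{Now21}. The sparsification technique of Korhonen~\cite{Kor16} reduces a graph on $N$ vertices to $\bigO(N^{1+\delta})$ edges in constant rounds, for any constant $\delta>0$. For $N=n$ this is too much for one player, but for $N=n^{1-\delta}$ it is not. So it is enough to contract the graph by a small polynomial factor.

For spanning forests any edge may be contracted. For minimum cuts we must avoid the edges of a cut that we do not know. Karger's random contraction~\cite{Kar93} shrinks a graph by a factor $t$ and preserves a given minimum cut with probability about $t^{-2}$. Our key contribution is a deterministic replacement for it.

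\begin{theorem}\label{thm:contract}
There is a constant $c\ge1$ such that the following holds for every constant $0<\delta\le 1/(80c)$ and all large $n$. Given a connected weighted graph $H$ with $n$ vertices and $\bigO(n^{1+\delta})$ edges, a deterministic $\bigO(1)$ round algorithm computes at most $n^{4c\delta}$ partitions of the vertices, each with $\bigO(n^{1-\delta})$ parts. Every cut of weight at most $2\lambda(H)$ is a union of parts of one of these partitions.
\end{theorem}

The players can process only about $n^{1-\delta}$ copies of $H$ at once, so a list of polynomial size would be useless here. Even a pairwise independent choice of edges has too many outcomes. We take unions of almost pairwise independent samples along walks in an expander, and we show by linear algebra that one of the walks both avoids the cut and leaves few components.

After the contraction, one player can hold a sparsifier of each contracted graph. This locates the minimum cut only up to a constant factor. To find it exactly, each such player searches the cuts that cross a spanning tree at most twice, asking a constant number of batches of questions about the original graph. There are polynomially many trees, while a dense input can be copied only $\bigO(1)$ times. We therefore give a procedure that answers the questions for all trees from a single copy of the input.

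The same algorithm applies to \MPC.

\begin{corollary}\label{cor:mpc}
For every constant $\eps>0$, an exact minimum cut of a weighted graph can be found deterministically in $\bigO(1)$ rounds of \MPC with $\bigO(n)$ memory per machine and $\bigO((m+n)n^{\eps})$ global memory.
\end{corollary}

\begin{remark}
All objects that we use are explicit, and the local computation can be done in polynomial time. The constant in Theorem~\ref{thm:main} is very large, and we make no attempt to optimize it.
\end{remark}

\paragraph{Ideas taken from earlier work}
Karger and Motwani~\cite{KM97} combined pairwise independence with expander walks to put the Minimum Cut problem in $\mathsf{NC}$. Their sample spaces have polynomial size and are designed to hit polynomially many near-minimum cuts. We need a sample space of size far below $n$ that controls the number of components. Edge sampling with bounded independence was analysed through leverage scores in~\cite{DMVZ20}, and after a reweighting of the graph in~\cite{PVZ26}. The reweighting in Lemma~\ref{lem:vectors} is the maximum entropy one of~\cite{AGMOS17}. Lemma~\ref{lem:walk} is a version for subspaces of the classical bounds on walks confined to a set~\cite{AKS87,AFWZ95}; see~\cite{GLSS18} for other matrix-valued bounds.

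Section~\ref{subsec:trees} is Karger's tree packing argument~\cite{Kar00}. Section~\ref{subsec:search} adapts the Monge searches of~\cite{MN20,GMW20}, and searches with few batches of queries appear in~\cite{GN20,KK25}. We include proofs of the versions that we need.

\subsection{Organization of the paper}
Section~\ref{sec:sparsify} adapts Korhonen's sparsification to cuts. Section~\ref{sec:contract} proves Theorem~\ref{thm:contract}. Section~\ref{sec:exact} shows how to pass from a sparsifier to exact cut weights. Section~\ref{sec:algo} assembles the algorithm. We assume throughout that $n$ exceeds a suitable constant, since otherwise one player can collect the input.

\section{Deterministic cut sparsification in the \cclique}\label{sec:sparsify}

All graphs that the algorithm stores have integer weights bounded by $n^{\bigO(1)}$.

\begin{definition}
A reweighted subgraph $H$ of $G$ is an \emph{$\eps$-sparsifier} of $G$ if there is a scale $\sigma>0$ such that $\sigma w_G(S)\le w_H(S)\le(1+\eps)\sigma w_G(S)$ for every cut $S$.
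\end{definition}

Batson, Spielman and Srivastava~\cite{BSS12} give a deterministic polynomial time algorithm that finds, for any weighted graph on $k$ vertices, an $\eps$-sparsifier with scale $1$, real weights and $\bigO(k/\eps^2)$ edges. To get integer weights for $k\le n$, multiply by $\sigma=\lceil n^2/\eps\rceil$ and round up. A cut of weight $0$ keeps weight $0$. Any other cut $S$ gains at most $n^2\le\eps\sigma w_G(S)$ from the rounding. The result is a $2\eps$-sparsifier whose scale depends only on $n$ and $\eps$.

\begin{lemma}\label{lem:sparsify}
Let $\eps,\delta\in(0,1)$ be constants and let $N\le n$. Given a table with the edges of several graphs, each on a subset of $[N]$, one can compute deterministically in $\bigO(1)$ rounds an $\eps$-sparsifier with $\bigO(N^{1+\delta})$ edges for each of the graphs.
\end{lemma}

\begin{proof}
First merge parallel edges and drop loops. Let $s_0=1$, and let $s_{i+1}$ be the largest power of two that is at most $\sqrt{Ns_i}$. Then $s_i$ divides $s_{i+1}$, and $N/s_i\le4N^{2^{-i}}$ by induction. Split $[N]$ into consecutive intervals of length $s_i$, the last of which may be shorter. We maintain the following invariant: after step $i$, any two of these intervals, equal or not, are joined by $\bigO(s_i)$ edges in each graph. It holds for $i=0$.

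In step $i+1$, a \emph{piece} consists of the edges of one graph that join two given intervals of length $s_{i+1}$. It has at most $2s_{i+1}$ vertices and $(s_{i+1}/s_i)^2\cdot\bigO(s_i)=\bigO(N)$ edges. Sort the edges by piece and send each piece to the player that holds its first edge. Every player receives $\bigO(n)$ edges. It replaces each of its pieces with an $\eps'$-sparsifier that has $\bigO(s_{i+1})$ edges, which restores the invariant. The pieces partition the edges and use the same scale, so the new graph is an $\eps'$-sparsifier of the old one.

We stop after $i=\lceil\log_2(1/\delta)\rceil$ steps and choose the constant $\eps'$ so that $(1+\eps')^i\le1+\eps$. Each graph then has $\bigO(N^2/s_i)=\bigO(N^{1+\delta})$ edges. The number of edges never grows, and each step multiplies the weights by at most $n^{\bigO(1)}$.
\end{proof}

\section{Deterministic contraction}\label{sec:contract}

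This section proves Theorem~\ref{thm:contract}. The contracted edges are taken from a family of sets that does not depend on the graph. For a set $F$ of edges on a given vertex set, $\comp(F)$ denotes the number of connected components, including isolated vertices.

\begin{lemma}\label{lem:family}
There is a constant $c\ge1$ such that for all integers $M,t\ge2$ and $\kappa\ge1$ one can construct a family $\mathcal F$ of at most $(\kappa t\log_2M)^c$ subsets of $[M]$, in time polynomial in $M,t,\kappa$, with the following property.

Let $\Gamma$ be a multigraph on $n$ vertices whose edges are distinct elements of $[M]$, and in which every component with at least two vertices is $\kappa$-edge-connected. Let $C\subseteq[M]\setminus E(\Gamma)$ have at most $16\kappa$ elements. Then some $F\in\mathcal F$ satisfies
\[
F\cap C=\emptyset\qquad\text{and}\qquad\comp(F\cap E(\Gamma))\le\comp(E(\Gamma))+n/t .
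\]
\end{lemma}

Sections~\ref{subsec:vectors} and~\ref{subsec:walk} prepare two tools. Section~\ref{subsec:family} proves the lemma, and Section~\ref{subsec:weighted} applies it to weighted graphs.

\subsection{Edges as short vectors}\label{subsec:vectors}

We use the theorem of Nash-Williams and Tutte~\cite{NW61,Tut61} in the following form: a $2\kappa$-edge-connected multigraph has $\kappa$ edge-disjoint spanning trees. The vectors in the next lemma appear only in the analysis.

\begin{lemma}\label{lem:vectors}
Let $\Gamma$ be as in Lemma~\ref{lem:family} and let $r=n-\comp(E(\Gamma))$. There are vectors $z_e\in\R^r$ for $e\in E(\Gamma)$ such that
\[
\sum_e z_ez_e^\top=I,\qquad\|z_e\|^2\le3/\kappa,
\]
and for every $F\subseteq E(\Gamma)$ the vectors $z_e$ with $e\in F$ span a space of dimension $n-\comp(F)$.
\end{lemma}

\begin{proof}
Assume $r\ge1$, as otherwise there is nothing to prove. Let $b_e\in\R^r$ be the columns of the signed incidence matrix of $\Gamma$, with one row deleted in each component. These vectors have the required spans. For $\theta\in\R_{\ge0}^{E(\Gamma)}$ put
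\[
L(\theta)=\sum_e\exp(-\theta_e)\,b_eb_e^\top,\qquad g(\theta)=\ln\det L(\theta)+\frac3\kappa\sum_e\theta_e .
\]
By the matrix-tree theorem, $\det L(\theta)=\sum_B\exp(-\sum_{e\in B}\theta_e)$, where $B$ ranges over the maximal spanning forests of $\Gamma$.

Double every edge and apply the theorem of Nash-Williams and Tutte to each component. This gives $\kappa$ maximal spanning forests that together use each edge at most twice. One of them satisfies $\sum_{e\in B}\theta_e\le\frac2\kappa\sum_e\theta_e$. Hence $g(\theta)\ge\frac1\kappa\sum_e\theta_e$, and $g$ attains its minimum on the nonnegative orthant. At a minimizer,
\[
0\le\frac{\partial g}{\partial\theta_e}=\frac3\kappa-\exp(-\theta_e)\,b_e^\top L(\theta)^{-1}b_e\qquad\text{for every }e.
\]
The vectors $z_e=\exp(-\theta_e/2)\,L(\theta)^{-1/2}b_e$ have all three properties.
\end{proof}

\subsection{Intersecting subspaces along a walk}\label{subsec:walk}

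A regular multigraph on a set $X$ is a \emph{$\mu$-expander} if $\|A-\Pi\|\le\mu$. Here $A$ is its normalized adjacency matrix and $\Pi$ is the matrix with all entries $1/|X|$. For every integer $q\ge2$ there is an explicit $8$-regular $(5\sqrt2/8)$-expander on $q^2$ vertices; see~\cite{GG81} and~\cite[Theorem 8.2]{HLW06}. Its powers give $\mu$-expanders of constant degree for every constant $\mu>0$.

Only a small fraction of all walks will avoid the set $C$. We therefore need a bound that holds among those walks.

\begin{lemma}\label{lem:walk}
Let $0<\gamma\le1/2$ and consider a $(\gamma/4)$-expander on $X$. Suppose that a fraction $\alpha\ge3/4$ of its vertices is called \emph{good}. Let $W$ be a Euclidean space of dimension at most $r$. For each good $x$, let $Q_x$ be the orthogonal projection onto a subspace $U_x\subseteq W$, and put $Q_x=0$ for the other $x$. Assume that
\[
\E_{x\in X}\,Q_x\preceq(\alpha-\gamma)I .
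\]
Then for every odd $k\ge3$ there is a walk $x_1,\dots,x_k$ of good vertices with
\[
\dim(U_{x_1}\cap\dots\cap U_{x_k})\le2r(1-\gamma/2)^{k-1}.
\]
\end{lemma}

\begin{proof}
Put $\mu=\gamma/4$. Let $x_1,\dots,x_k$ be a random walk with a uniform start, and let
\[
\Phi=\|Q_{x_k}\cdots Q_{x_1}\|_F^2 ,
\]
where $\|\cdot\|_F$ is the Frobenius norm. If all vertices of the walk are good, the product fixes $\bigcap_iU_{x_i}$ pointwise, so $\Phi\ge\dim\bigcap_iU_{x_i}$. We bound $\E\Phi$ from above and the probability of a good walk from below.

\emph{Upper bound.} The map $\mathcal R_x\colon Y\mapsto Q_xYQ_x$ is an orthogonal projection on the space of linear operators on $W$, equipped with the Frobenius inner product. It equals $Q_x\otimes Q_x\preceq Q_x\otimes I$, so $\|\E_x\mathcal R_x\|\le\alpha-\gamma$. Also $\Phi=\langle I,\mathcal R_{x_k}\cdots\mathcal R_{x_1}I\rangle$.

Consider the space of operator-valued functions on $X$, with the inner product averaged over $X$. The matrices $A$ and $\Pi$ act on it by averaging. Let $\mathcal R$ be the projection that applies $\mathcal R_x$ at each point $x$, and let $\mathbf I$ be the constant function $I$, so that $\|\mathbf I\|^2\le r$. Then
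\[
\E\Phi=\langle\mathbf I,\mathcal R(A\mathcal R)^{k-1}\mathbf I\rangle=\langle\mathbf I,(\mathcal RA\mathcal R)^{k-1}\mathbf I\rangle .
\]
Since $\mathcal R$ and $\Pi$ are orthogonal projections, $\|\mathcal R\Pi\mathcal R\|=\|\Pi\mathcal R\Pi\|=\|\E_x\mathcal R_x\|$. Thus $\|\mathcal RA\mathcal R\|\le\alpha-\gamma+\mu$, and
\[
\E\Phi\le r(\alpha-\gamma+\mu)^{k-1}.
\]

\emph{Lower bound.} Let $g\colon X\to\{0,1\}$ indicate the good vertices, and let $D$ be multiplication by $g$. With the averaged inner product, $\|g\|^2=\alpha$ and $\langle g,DADg\rangle\ge\alpha^2-\mu\alpha$. The matrix $DAD$ is symmetric and $k-1$ is even. Jensen's inequality, applied in an eigenbasis of $DAD$, gives
\[
\Pr[x_1,\dots,x_k\text{ are all good}]=\langle g,(DAD)^{k-1}g\rangle\ge\alpha(\alpha-\mu)^{k-1}>0 .
\]

Consequently some good walk has
\[
\Phi\le\frac r\alpha\Bigl(1-\frac{\gamma-2\mu}{\alpha-\mu}\Bigr)^{k-1}\le2r(1-\gamma/2)^{k-1}.\qedhere
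\]
\end{proof}

\subsection{Construction of the family}\label{subsec:family}

We now prove Lemma~\ref{lem:family}.

\paragraph{A single sample}
Let $d=\lceil\log_2M\rceil$, and let $q$ be a prime between $2^{15}\kappa^2td$ and twice that number. Put $p=\lfloor q/(64\kappa)\rfloor/q$ and $\eta=d/q$. Then
\begin{equation}\label{eq:params}
\frac1{128\kappa}\le p\le\frac1{64\kappa},\qquad\eta\le\frac{p^2}{2t}.
\end{equation}
For $e\in[M]$, let $\varphi_e$ be the polynomial over $\mathbb F_q$ whose $d$ coefficients are the binary digits of $e-1$. Let $X=\mathbb F_q^4$. For $x=(a,b,b',b'')\in X$ define
\[
F_x=\bigl\{e\in[M]:\ b\,\varphi_e(a)+b'\in\{0,\dots,pq-1\}\bigr\}.
\]
The coordinate $b''$ serves only to make $|X|$ a square.

Take a uniform $x\in X$ and $e\ne f$. We have $\varphi_e(a)=\varphi_f(a)$ with probability at most $\eta$, and in that case the hash values of $e$ and $f$ are equal and uniform. Otherwise they are independent and uniform. Hence
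\begin{equation}\label{eq:pairs}
\Pr[e\in F_x]=p,\qquad\Pr[e,f\in F_x]=p^2+\eta_{ef}\quad\text{with }0\le\eta_{ef}\le\eta .
\end{equation}

\paragraph{The family}
Let $\gamma=1/3072$, and fix an explicit $(\gamma/4)$-expander of constant degree on $X$. Let $k=\bigO(\log t)$ be the least odd integer $k\ge3$ with $2(1-\gamma/2)^{k-1}\le1/(2t)$. The family $\mathcal F$ consists of the sets $F_{x_1}\cup\dots\cup F_{x_k}$ over all walks $x_1,\dots,x_k$. Its size is at most $q^4\cdot2^{\bigO(k)}=(\kappa t\log_2M)^{\bigO(1)}$.

\paragraph{First moment}
Fix $\Gamma$ and $C$, and take $r$ and the vectors $z_e$ from Lemma~\ref{lem:vectors}. Call $x$ \emph{good} if $F_x\cap C=\emptyset$, and let $g(x)$ indicate this event. The fraction of good elements is $\alpha\ge1-16\kappa p\ge3/4$. Put
\[
Y_x=\sum_{e\in F_x\cap E(\Gamma)}z_ez_e^\top .
\]
An edge $e$ of $\Gamma$ is not in $C$. By \eqref{eq:params} and \eqref{eq:pairs}, the probability that $e\in F_x$ and $x$ is not good is therefore at most $16\kappa(p^2+\eta)\le p/2$. It follows that
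\begin{equation}\label{eq:first}
\E[g(x)Y_x]\succeq\frac p2\,I .
\end{equation}

\paragraph{Second moment}
Let $Z$ be the matrix with columns $z_e$, so that $ZZ^\top=I$. Let $B$ be the symmetric matrix with zero diagonal and $B_{ef}=\eta_{ef}\langle z_e,z_f\rangle$ for $e\ne f$. Expanding the square and using \eqref{eq:pairs},
\[
\E Y_x^2=p^2I+(p-p^2)\sum_e\|z_e\|^2z_ez_e^\top+ZBZ^\top\preceq\Bigl(p^2+\frac{3p}\kappa\Bigr)I+ZBZ^\top .
\]
The last term comes from the lack of exact pairwise independence. It is small outside a subspace of small dimension. Indeed,
\[
\|ZBZ^\top\|_F\le\|B\|_F\le\eta\|Z^\top Z\|_F=\eta\sqrt r ,
\]
so at most $\eta^2r/p^4\le r/(2t)$ eigenvalues of $ZBZ^\top$ exceed $p^2$. Let $W\subseteq\R^r$ be the span of the eigenvectors for the remaining eigenvalues. Then $W$ has codimension at most $r/(2t)$, and
\begin{equation}\label{eq:second}
\E\|Y_xy\|^2\le\Bigl(2p^2+\frac{3p}\kappa\Bigr)\|y\|^2\le\frac{6p}\kappa\|y\|^2\qquad\text{for all }y\in W .
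\end{equation}

\paragraph{Progress made by one sample}
Let $P_x$ be the orthogonal projection of $\R^r$ onto the range of $Y_x$. For every real $\beta$ we have $P_x\succeq2\beta Y_x-\beta^2Y_x^2$, because $1\ge2u-u^2$ for all real $u$ and both sides vanish on $\ker Y_x$. Take $\beta=\kappa/12$. By \eqref{eq:first} and \eqref{eq:second}, every unit vector $y\in W$ satisfies
\[
\E\bigl[g(x)\|P_xy\|^2\bigr]\ge\beta p-\beta^2\cdot\frac{6p}\kappa=\frac{p\kappa}{24}\ge\gamma .
\]
For good $x$, put $U_x=W\cap\ker Y_x$, and define $Q_x$ as in Lemma~\ref{lem:walk}. Since $U_x\subseteq\ker Y_x$, we have $\|Q_xy\|^2\le g(x)(1-\|P_xy\|^2)$. Thus $\E Q_x\preceq(\alpha-\gamma)I$ on $W$.

\paragraph{The final step}
Lemma~\ref{lem:walk} gives a walk of good elements with $\dim\bigcap_iU_{x_i}\le r/(2t)$. The corresponding set $F=\bigcup_iF_{x_i}$ is disjoint from $C$. Let $U=\bigcap_i\ker Y_{x_i}$. This is the orthogonal complement of the vectors $z_e$ with $e\in F\cap E(\Gamma)$, so Lemma~\ref{lem:vectors} gives
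\[
\dim U=\comp(F\cap E(\Gamma))-\comp(E(\Gamma)).
\]
On the other hand, $\dim U\le\dim(U\cap W)+r/(2t)\le r/t\le n/t$. This proves Lemma~\ref{lem:family}.\qed

\subsection{Contracting a weighted graph}\label{subsec:weighted}

Here we prove Theorem~\ref{thm:contract}, with the constant $c$ of Lemma~\ref{lem:family}. Let $m_H=\bigO(n^{1+\delta})$ be the number of edges of $H$, and put
\[
t=\lceil n^\delta\rceil,\qquad\kappa=\lceil m_Ht/n\rceil=\bigO(n^{2\delta}),\qquad M=4\kappa n^2 .
\]
Fix an injective labelling by $[M]$ of all pairs $(\{u,v\},i)$ with $u,v\in V$ and $i\in[4\kappa]$. Let $\mathcal F$ be the family for these parameters. For a number $\tau$, let $H_\tau$ be the unweighted multigraph in which an edge of $H$ of weight $w$ is replaced by
\[
\bigl\lfloor4\kappa\min(w,\tau)/\tau\bigr\rfloor\le4\kappa
\]
parallel copies. The $i$th copy of $\{u,v\}$ carries the label of $(\{u,v\},i)$.

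\begin{algorithm}[ht]
\KwIn{A connected weighted graph $H$}
\KwOut{A list of partitions of its vertices}
\ForEach{$F\in\mathcal F$ and each power of two $\tau\ge1$ up to the total weight of $H$, in parallel}{
select the edges of $H$ that have a copy in $H_\tau$ with a label in $F$\;
compute the connected components of the selected edges\;
output this partition if it has at least $2$ and at most $2n/t+16$ parts\;
}
\caption{CONTRACT}\label{alg:contract}
\end{algorithm}

\paragraph{Correctness}
Let $S$ be a cut with $w_H(S)\le2\lambda(H)$. Consider the value of $\tau$ with $\tau\le\lambda(H)<2\tau$. Let $C$ be the set of edges of $H_\tau$ that cross $S$. Then $|C|\le4\kappa w_H(S)/\tau\le16\kappa$.

Start with the partition $\{V\}$. While some part induces in $H_\tau-C$ a subgraph that has a cut with fewer than $\kappa$ edges, split the part along that cut. Let $h$ be the final number of parts, and let $\Gamma$ consist of the edges of $H_\tau-C$ inside the parts. The parts are the components of $\Gamma$, and each is a single vertex or $\kappa$-edge-connected. At most $(h-1)\kappa$ edges of $H_\tau-C$ join different parts.

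We claim that $h\le n/t+16$. Assume $h\ge2$. After the weights of $H$ are capped at $\tau$, every cut still has weight at least $\tau$. So the edges between different parts have capped weight at least $h\tau/2$, which amounts to $2\kappa h$ copies before rounding. Rounding loses at most $m_H$ copies, and deleting $C$ loses at most $16\kappa$. Hence
\[
2\kappa h\le(h-1)\kappa+m_H+16\kappa ,
\]
which gives $h\le m_H/\kappa+16\le n/t+16$.

By Lemma~\ref{lem:family}, some $F\in\mathcal F$ avoids $C$ and satisfies $\comp(F\cap E(\Gamma))\le2n/t+16$. For this pair $(F,\tau)$ the selected edges form at most that many components, and none of these edges crosses $S$. The partition is therefore output, and $S$ is a union of its parts.

\paragraph{\cclique implementation}
The number of pairs $(F,\tau)$ is
\[
\bigO(\log n)\cdot(\kappa t\log_2M)^c=\bigO(n^{3c\delta}\log^{c+1}n)\le n^{4c\delta}\le n^{1/20}.
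\]
The players compute $m_H$ and the total weight, and each of them constructs $\mathcal F$ locally. They spread the edges of $H$ evenly, $\bigO(n^\delta)$ per player. Each player decides for each of its edges and each pair whether the edge is selected, which creates $\bigO(n)$ records. Fact~\ref{fact:sf} then computes all the partitions at once, each at its own player. This completes the proof of Theorem~\ref{thm:contract}.\qed

\section{From a sparsifier to an exact cut}\label{sec:exact}

In this section $G'$ and $H'$ are weighted graphs on the same $N$ vertices, where $2\le N\le n$. One player knows $H'$, which is connected, and wants to find a cut that is small in $G'$. Put $\lambda'=\lambda(H')$, and call a cut $S$ \emph{light} if $w_{H'}(S)\le\frac54\lambda'$. A cut \emph{2-respects} a spanning tree if it is crossed by at most two edges of the tree.

\subsection{A few spanning trees}\label{subsec:trees}

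\begin{lemma}\label{lem:trees}
From $H'$ one can compute deterministically $\bigO(\log n)$ spanning trees such that every light cut 2-respects one of them.
\end{lemma}

\begin{proof}
Replace each edge of weight $w$ with $2w$ parallel edges. By the theorem of Nash-Williams and Tutte, this multigraph has $\lambda'$ edge-disjoint spanning trees. They can be found by matroid union in polynomial time, as the weights are at most $n^{\bigO(1)}$.

A light cut is crossed by at least one edge of each tree, and by at most $5/2$ edges on average. So it 2-respects at least a quarter of the trees. In particular, there are at most $\lambda'N^2=n^{\bigO(1)}$ light cuts, and we can list them. By averaging, some tree is 2-respected by at least a quarter of the light cuts that are not yet covered. Repeating this choice $\bigO(\log n)$ times covers all of them.
\end{proof}

\subsection{Searching one tree in few batches}\label{subsec:search}

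Fix a spanning tree $T$. For distinct edges $e,f$ of $T$, let $S_e$ be the cut crossed by $e$ and no other tree edge. Let $S_{ef}$ be the cut crossed by exactly $e$ and $f$. A \emph{query} asks for $w_{G'}(S_e)$ or $w_{G'}(S_{ef})$. The queries of one \emph{batch} are asked together.

\begin{lemma}\label{lem:search}
Let $s\ge2$ be an integer. A player that knows $H'$ and $T$ can find, with $\bigO(1+\log_sN)$ batches of $\bigO(sN\log N)$ queries, a cut whose weight in $G'$ is at most the weight in $G'$ of every light cut that 2-respects $T$.
\end{lemma}

\begin{proof}
The player returns the best cut that it has queried. One batch covers all the cuts $S_e$, so it remains to deal with the cuts $S_{ef}$.

For a graph $K\in\{G',H'\}$, let $x_K(e,f)$ be the total weight of the edges of $K$ whose endpoints are joined in $T$ by a path containing both $e$ and $f$. An edge crosses $S_{ef}$ if and only if its tree path contains exactly one of $e$ and $f$. Therefore
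\begin{equation}\label{eq:two}
w_K(S_{ef})=w_K(S_e)+w_K(S_f)-2x_K(e,f).
\end{equation}

\paragraph{Partners}
Call $e$ and $f$ \emph{partners} if $S_{ef}$ is light. The player can test this without queries. All cuts of $H'$ have weight at least $\lambda'$, so for partners \eqref{eq:two} gives
\[
x_{H'}(e,f)\ge\tfrac12\bigl(w_{H'}(S_e)-\tfrac14\lambda'\bigr)\ge\tfrac38\,w_{H'}(S_e).
\]
Call a partner of $e$ \emph{extreme} if it does not lie on the tree path between $e$ and another partner of $e$. A tree path through $e$ contains at most one extreme partner on each side of $e$. The edges of $H'$ whose tree paths contain $e$ have total weight $w_{H'}(S_e)$. Since $3\cdot\frac38>1$, there are at most two extreme partners on each side. Hence all partners of $e$ lie on at most four paths of $T$.

\paragraph{Blocks}
A \emph{block} is a pair $(X,Y)$ of nonempty sets of tree edges such that some path of $T$ traverses all of $X$ and then all of $Y$. Its size is $|X|+|Y|$. We construct blocks of total size $\bigO(N\log N)$ such that, for every two partners, some block has one of them in $X$ and the other in $Y$.

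The heavy path decomposition~\cite{ST83} partitions the edges of $T$ into paths so that any path of $T$ shares edges with only $\bigO(\log N)$ of them. For distinct heavy paths $P$ and $Q$, let $X$ be the set of edges of $P$ with a partner in $Q$, and let $Y$ be the set of edges of $Q$ with a partner in $P$. Each edge has partners in $\bigO(\log N)$ heavy paths, so the sum of $|X|+|Y|$ over all pairs $P,Q$ is $\bigO(N\log N)$. Split $P$ at its vertex closest to $Q$, and split $Q$ at its vertex closest to $P$. A half of $P$, the connecting path and a half of $Q$ together form a path. Thus $(X,Y)$ splits into at most four blocks.

For partners within one heavy path $P$, make a block from the two halves of $P$ and recurse in each half. These blocks have total size $\bigO(|P|\log N)$.

\paragraph{Minimum of a block}
Number the edges of a block so that its path traverses them in the order $e_1,\dots,e_a,f_b,\dots,f_1$. Let $A_{ij}=w_{G'}(S_{e_if_j})$. The tree path of an edge of $G'$ meets the path of the block in a subpath. So the set of pairs $(i,j)$ for which it contains both $e_i$ and $f_j$ is empty or has the form $\{i\ge i_0,\ j\ge j_0\}$. Together with \eqref{eq:two}, this gives the Monge inequality
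\[
A_{ij}+A_{i'j'}\le A_{ij'}+A_{i'j}\qquad\text{for }i<i',\ j<j' .
\]
It follows that the column of the leftmost minimum of a row is a nondecreasing function of the row.

Let $h$ be the least integer with $s^h>N$. In batch $k=1,\dots,h$ we find the leftmost minima of the new rows whose index is divisible by $s^{h-k}$. The rows treated earlier divide the matrix into at most $a+1$ gaps, each containing fewer than $s$ new rows. In a new row we query only the columns from the minimum of the preceding treated row to the minimum of the following one. If one of these rows does not exist, we use the first or the last column instead. The column ranges of the gaps have total length at most $a+b$, so the batch has at most $s(a+b)$ queries. After $h$ batches we know the minimum of $A$. All blocks are processed in the same batches.
\end{proof}

\subsection{Answering the queries for many trees at once}\label{subsec:queries}

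In our application $G'$ is the input graph $G$ with the parts of a partition contracted. Root $T$, list the parts in preorder, and list the vertices of each part consecutively. This gives a bijection $\pi\colon V\to[n]$, in which $S_e$ is an interval and $S_{ef}$ is the symmetric difference of two intervals. Let $w(u,v)$ be the weight of the edge $\{u,v\}$ of $G$, or $0$ if there is no such edge, and define
\[
\pre_\pi(x,y)=\sum_{\pi(u)\le x}\ \sum_{\pi(v)\le y}w(u,v).
\]
A queried cut and its complement consist of $\bigO(1)$ intervals. The answer to a query is therefore a signed sum of $\bigO(1)$ values of $\pre_\pi$.

\begin{lemma}\label{lem:queries}
Suppose that each of $R\le n^{1/10}$ players holds its own bijection $\pi$ and $\bigO(n)$ pairs $(x,y)$. In $\bigO(1)$ deterministic rounds, each of these players can learn $\pre_\pi(x,y)$ for all of its pairs.
\end{lemma}

\begin{proof}
Put $a=\lceil n^{1/10}\rceil$ and $b=a^2$. The bijections, their inverses and the weights of $G$ are stored as tables.

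We first compute $\pre_\pi(x,y)$ for all $\pi$, all $x$, and all $y$ divisible by $b$. Cut the weight matrix, in the order of the vertex identifiers, into tiles with at most $a$ rows and at most $\lceil n/a\rceil$ columns. There are at most $2n$ tiles, with at most $2n$ entries each, and every player collects at most two of them. For each of the $R$ bijections, the owner of a tile looks up the positions of the $\bigO(n/a)$ vertices that index the tile. This takes $\bigO(n)$ lookups in total.

Next, for each $\pi$, each row $u$ of its tile and each multiple $y\le n$ of $b$, the owner computes the sum of $w(u,v)$ over the columns $v$ of the tile with $\pi(v)\le y$. This produces at most $R\cdot a\cdot n/b\le n$ records per tile. Summing the records with the same $(\pi,u,y)$, and then taking prefix sums in the order of $\pi(u)$, gives the required table.

Now spread the $\bigO(Rn)$ requested pairs evenly, $\bigO(R)$ per player. For a pair $(x,y)$, let $x_0=b\lfloor x/b\rfloor$ and $y_0=b\lfloor y/b\rfloor$. Since $\pre_\pi$ is symmetric,
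\[
\pre_\pi(x,y)=\pre_\pi(x,y_0)+\pre_\pi(y,x_0)-\pre_\pi(x_0,y_0)+\sum_{x_0<\pi(u)\le x}\ \sum_{y_0<\pi(v)\le y}w(u,v).
\]
Each of the first three terms is zero or an entry of the table. For the last term, the player looks up fewer than $2b$ vertices by their positions and then fewer than $b^2$ weights. A player thus makes $\bigO(Rb^2)=\bigO(\sqrt n)$ lookups. Finally, the answers are routed back to the players that asked for them.
\end{proof}

\section{The algorithm for the Minimum Cut problem}\label{sec:algo}

\begin{mainthm}
There is a deterministic $\bigO(1)$ round \cclique algorithm after which every player knows an exact minimum cut of the weighted input graph.
\end{mainthm}

Fix $\delta=1/(80c)$, where $c$ is the constant of Theorem~\ref{thm:contract}. For a graph $K$ and a partition $\mathcal P$ of its vertices, $K/\mathcal P$ denotes the graph obtained by contracting each part. Its cuts are the cuts of $K$ that are unions of parts, and they have the same weights. The procedure is stated as Algorithm~\ref{alg:main}.

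\begin{algorithm}[ht]
\KwIn{A weighted graph $G$}
\KwOut{A minimum cut of $G$}
if $G$ is disconnected, return one of its components\;
$H\gets$ a $\frac1{10}$-sparsifier of $G$ with $\bigO(n^{1+\delta})$ edges\;
$\mathcal P_1,\dots,\mathcal P_J\gets$ the output of Algorithm~\ref{alg:contract} on $H$\;
\ForEach{$j\in[J]$, in parallel}{
$H_j\gets$ a $\frac1{10}$-sparsifier of $H/\mathcal P_j$ with $\bigO(n)$ edges\;
\ForEach{tree $T$ that Lemma~\ref{lem:trees} gives for $H_j$, in parallel}{
run the search of Lemma~\ref{lem:search} on $T$, with $H'=H_j$ and $G'=G/\mathcal P_j$\;
}
}
return a cut of the smallest weight in $G$ among the results of the searches\;
\caption{MINIMUM CUT}\label{alg:main}
\end{algorithm}

\paragraph{Correctness}
Assume that $G$ is connected. Then so are $H$ and all the graphs $H_j$. Every search returns a cut of $G$ together with its exact weight. It is therefore enough to show that one search returns a cut of weight $\lambda(G)$.

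Let $S$ be a minimum cut of $G$, and let $\sigma$ be the scale of $H$. Then
\[
w_H(S)\le1.1\,\sigma\lambda(G)\le1.1\,\lambda(H).
\]
By Theorem~\ref{thm:contract}, $S$ is a union of parts of some $\mathcal P_j$. Let $\sigma'$ be the scale of $H_j$. Every cut of $H_j$ has weight at least $\sigma\sigma'\lambda(G)$, while $w_{H_j}(S)\le1.21\,\sigma\sigma'\lambda(G)$. Hence $S$ is light in $H_j$. By Lemma~\ref{lem:trees}, it 2-respects one of the trees computed for $H_j$. By Lemma~\ref{lem:search}, the search on that tree returns a cut of weight at most $w_G(S)=\lambda(G)$.

\subsection{\cclique implementation}

The first three lines take $\bigO(1)$ rounds by Fact~\ref{fact:sf}, Lemma~\ref{lem:sparsify} and Theorem~\ref{thm:contract}. They produce $J\le n^{1/20}$ partitions, each with at most $N=\bigO(n^{1-\delta})$ parts.

The player that holds $\mathcal P_j$ numbers its parts and stores the part of each vertex as a record. Every player holds $\bigO(n^\delta)$ edges of $H$ and looks up the parts of their endpoints in all the partitions. This creates a table with the edges of all the graphs $H/\mathcal P_j$. One application of Lemma~\ref{lem:sparsify} gives all the graphs $H_j$, each with $\bigO(N^{1+\delta})=\bigO(n^{1-\delta^2})$ edges.

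To each $j$ we assign $\bigO(\log n)$ players, one for each tree of Lemma~\ref{lem:trees}. Each of them collects $H_j$ and $\mathcal P_j$, which takes $\bigO(n)$ words. They all compute the same list of trees, and the $i$th of them searches the $i$th tree. The total number of searches is $R=\bigO(J\log n)\le n^{1/10}$.

The searches use $s=\lceil n^{\delta/2}\rceil$. Each of them then has $\bigO(1/\delta)=\bigO(1)$ batches, and a batch has $\bigO(sN\log N)=\bigO(n)$ queries. By Lemma~\ref{lem:queries}, one batch of all the searches is answered in $\bigO(1)$ rounds.

Finally, the searching players announce the weights that they have found. The player with the smallest weight, with ties broken by identifier, tells every vertex its side of the cut. Every vertex forwards this bit to all players. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{\MPC implementation}

We prove Corollary~\ref{cor:mpc}. With $\bigO(n)$ memory per machine, the operations of Fact~\ref{fact:prim} take $\bigO(1)$ rounds on tables of any polynomial size, with global memory linear in that size. They use the deterministic sorting algorithm of Goodrich~\cite{Goo99} and aggregation along trees of constant depth. The Spanning Forest algorithm of~\cite{Now21} runs in this model with linear global memory.

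Decrease the constant $\delta$ so that $R\le n^{\eps/2}$ and $\delta\le\eps/2$. The first sparsification handles $\bigO(m)$ records. All later steps, except for answering the queries, handle $\bigO(Rn^{1+\delta})=\bigO(n^{1+\eps})$ records.

It remains to replace Lemma~\ref{lem:queries}. Let $a=\lceil n^{\eps/4}\rceil$, and call the intervals $(ia^k,(i+1)a^k]$ with $a^k\le n$ \emph{canonical}. Each position lies in $\bigO(1)$ canonical intervals, and each prefix of $[n]$ is a disjoint union of $\bigO(a)$ of them. For every bijection $\pi$, each edge of $G$ adds its weight, in both orientations, to the $\bigO(1)$ products of two canonical intervals that contain its pair of positions. This gives a table of $\bigO(Rm)$ records. A value of $\pre_\pi$ is a sum of $\bigO(a^2)$ entries of this table, where missing entries count as zero. A batch therefore needs $\bigO(R(m+na^2))=\bigO((m+n)n^\eps)$ global memory.\qed

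\begin{remark}
We have bounded the data that a machine receives and keeps between rounds. If its scratch space must also be $\bigO(n)$ words, it can find the sparsifiers of Section~\ref{sec:sparsify} and the trees of Lemma~\ref{lem:trees} by exhaustive search, and generate the sets of $\mathcal F$ one label at a time. The number of rounds does not change.
\end{remark}

\begin{thebibliography}{AGMOS17}

\bibitem[AFWZ95]{AFWZ95}
N.~Alon, U.~Feige, A.~Wigderson, and D.~Zuckerman.
Derandomized graph products.
\emph{Computational Complexity}, 5, 1995.

\bibitem[AGMOS17]{AGMOS17}
A.~Asadpour, M.~X. Goemans, A.~M\k{a}dry, S.~Oveis Gharan, and A.~Saberi.
An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem.
\emph{Operations Research}, 65, 2017.

\bibitem[AKS87]{AKS87}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi.
Deterministic simulation in LOGSPACE.
In \emph{STOC}, 1987.

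\bibitem[BSS12]{BSS12}
J.~Batson, D.~A. Spielman, and N.~Srivastava.
Twice-Ramanujan sparsifiers.
\emph{SIAM Journal on Computing}, 41, 2012.

\bibitem[DMVZ20]{DMVZ20}
D.~Doron, J.~Murtagh, S.~Vadhan, and D.~Zuckerman.
Spectral sparsification via bounded-independence sampling.
In \emph{ICALP}, 2020. arXiv:2002.11237.

\bibitem[GG81]{GG81}
O.~Gabber and Z.~Galil.
Explicit constructions of linear-sized superconcentrators.
\emph{Journal of Computer and System Sciences}, 22, 1981.

\bibitem[GLSS18]{GLSS18}
A.~Garg, Y.~T. Lee, Z.~Song, and N.~Srivastava.
A matrix expander Chernoff bound.
In \emph{STOC}, 2018.

\bibitem[GMW20]{GMW20}
P.~Gawrychowski, S.~Mozes, and O.~Weimann.
Minimum cut in $O(m\log^2n)$ time.
In \emph{ICALP}, 2020. arXiv:1911.01145.

\bibitem[GN18]{GN18}
M.~Ghaffari and K.~Nowicki.
Congested clique algorithms for the minimum cut problem.
In \emph{PODC}, 2018.

\bibitem[GN20]{GN20}
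M.~Ghaffari and K.~Nowicki.
Massively parallel algorithms for minimum cut.
In \emph{PODC}, 2020.

\bibitem[GNT20]{GNT20}
M.~Ghaffari, K.~Nowicki, and M.~Thorup.
Faster algorithms for edge connectivity via random 2-out contractions.
In \emph{SODA}, 2020. arXiv:1909.00844.

\bibitem[Goo99]{Goo99}
M.~T. Goodrich.
Communication-efficient parallel sorting.
\emph{SIAM Journal on Computing}, 29, 1999.

\bibitem[GP16]{GP16}
M.~Ghaffari and M.~Parter.
MST in log-star rounds of congested clique.
In \emph{PODC}, 2016.

\bibitem[HLW06]{HLW06}
S.~Hoory, N.~Linial, and A.~Wigderson.
Expander graphs and their applications.
\emph{Bulletin of the AMS}, 43, 2006.

\bibitem[HPPSS15]{HPPSS15}
J.~W. Hegeman, G.~Pandurangan, S.~V. Pemmaraju, V.~B. Sardeshmukh, and M.~Scquizzato.
Toward optimal bounds in the congested clique: Graph connectivity and MST.
In \emph{PODC}, 2015.

\bibitem[JN18]{JN18}
T.~Jurdzi\'nski and K.~Nowicki.
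MST in $O(1)$ rounds of congested clique.
In \emph{SODA}, 2018.

\bibitem[Kar93]{Kar93}
D.~R. Karger.
Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm.
In \emph{SODA}, 1993.

\bibitem[Kar00]{Kar00}
D.~R. Karger.
Minimum cuts in near-linear time.
\emph{Journal of the ACM}, 47, 2000.

\bibitem[KK25]{KK25}
Y.~Kenneth-Mordoch and R.~Krauthgamer.
Cut-query algorithms with few rounds.
In \emph{ESA}, 2025. arXiv:2506.20412.

\bibitem[KM97]{KM97}
D.~R. Karger and R.~Motwani.
An NC algorithm for minimum cuts.
\emph{SIAM Journal on Computing}, 26, 1997.

\bibitem[Kor16]{Kor16}
J.~H. Korhonen.
Deterministic MST sparsification in the congested clique.
arXiv preprint, 2016.

\bibitem[Len13]{Len13}
C.~Lenzen.
Optimal deterministic routing and sorting on the congested clique.
In \emph{PODC}, 2013.

\bibitem[LPPP05]{LPPP05}
Z.~Lotker, B.~Patt-Shamir, E.~Pavlov, and D.~Peleg.
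Minimum-weight spanning tree construction in $O(\log\log n)$ communication rounds.
\emph{SIAM Journal on Computing}, 35, 2005.

\bibitem[MN20]{MN20}
S.~Mukhopadhyay and D.~Nanongkai.
Weighted min-cut: Sequential, cut-query, and streaming algorithms.
In \emph{STOC}, 2020.

\bibitem[Now21]{Now21}
K.~Nowicki.
A deterministic algorithm for the MST problem in constant rounds of congested clique.
In \emph{STOC}, 2021. Section numbers refer to the arXiv version.

\bibitem[NW61]{NW61}
C.~St.~J.~A. Nash-Williams.
Edge-disjoint spanning trees of finite graphs.
\emph{Journal of the London Mathematical Society}, 36, 1961.

\bibitem[PVZ26]{PVZ26}
A.~Putterman, S.~Vadhan, and V.~Zaripov.
Bounded independence edge sampling for combinatorial graph properties.
Preprint, 2026.

\bibitem[ST83]{ST83}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{Journal of Computer and System Sciences}, 26, 1983.

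\bibitem[Tut61]{Tut61}
W.~T. Tutte.
On the problem of decomposing a graph into $n$ connected factors.
\emph{Journal of the London Mathematical Society}, 36, 1961.

\end{thebibliography}

\end{document}
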